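\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,chngcntr}
\usepackage[unicode]{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\shO}{\mathscr{O}}
\newcommand{\Dmod}{\mathscr{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\derR}{\mathbf{R}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\AAA}{\mathbf{A}}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\shHom}{\mathcal{H}om}
\newcommand{\shExt}{\mathcal{E}xt}
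\DeclareMathOperator{\lcd}{lcd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Local cohomological dimension and higher Du Bois singularities]{Short proofs of the Musta\c{t}\u{a}--Popa criteria for local cohomological dimension and higher Du Bois singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce the Musta\c{t}\u{a}--Popa criterion for local cohomological dimension from the degeneration of the logarithmic Hodge-to-de Rham spectral sequence, without using Hodge modules. We also prove their characterization of higher Du Bois local complete intersections without using Hodge ideals or minimal exponents.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a smooth, irreducible complex variety of dimension $n$, and let $Z\subsetneq X$ be a closed subscheme, with ideal $\I$. In this note we simplify the proofs of the two principal results of Musta\c{t}\u{a} and Popa in \cite{MP}. The first reads off the local cohomological dimension of $Z$ from a log resolution. The second detects the higher Du Bois property of a local complete intersection through the Hodge filtration on local cohomology. The two proofs are independent of each other, and neither relies on a statement from \cite{MP}.

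\medskip
\noindent
{\bf Local cohomological dimension.}
We write $\lcd(X,Z)$ for the largest $q$ with $\cH^q_Z(\shO_X)\neq 0$. By a \emph{log resolution} of $(X,Z)$ we mean a proper morphism $f\colon Y\to X$ from a smooth, irreducible variety, which is an isomorphism over $X\smallsetminus Z$, and for which $E=f^{-1}(Z)_{\rm red}$ is a simple normal crossing (SNC) divisor.

\begin{introtheorem}[{\cite[Theorem E]{MP}}]\label{thm:lcd}
For every log resolution $f$ of $(X,Z)$ and every positive integer $c$, the following are equivalent:
\begin{enumerate}
\item $\lcd(X,Z)\le c$.
\item $R^qf_*\Omega_Y^p(\log E)=0$ whenever $p+q\ge n+c$.
\end{enumerate}
\end{introtheorem}

In \cite{MP} the indices are written as $p=n-i$ and $q=j+i$, with $i\geq 0$ and $j\geq c$. The theorem is a coherent counterpart of the topological criterion of Ogus \cite{Ogus}; see also \cite{RSW}. The original proof regards the sheaves $\cH^q_Z(\shO_X)$ as mixed Hodge modules, and uses Saito's direct image theorem to find the level at which the last of their Hodge filtrations is generated. Burke \cite[\S3]{Burke} has a concise derivation of the equivalent formula involving the depth of the Du Bois complexes, again within Saito's theory.

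Here the only Hodge-theoretic input is Deligne's degeneration theorem for logarithmic forms, which has an algebraic proof \cite{DI}. The implication $(2)\Rightarrow(1)$ is a Koszul complex computation. The other implication is a special case of the following statement, in which $\cd(U)<c$ means that quasi-coherent sheaves on $U$ have no cohomology in degrees $\ge c$.

\begin{introtheorem}\label{thm:van}
Let $Y$ be a smooth, irreducible $n$-dimensional variety, proper over an affine variety, and let $E$ be a reduced SNC divisor on $Y$. If $\cd(Y\smallsetminus E)<c$, then
$$H^q\big(Y,\Omega_Y^p(\log E)\big)=0\quad\text{for}\quad p+q\ge n+c.$$
\end{introtheorem}

For complete $Y$ this is immediate from Deligne's theorem. One exact sequence shows that the vanishing then survives twisting by a globally generated line bundle, and this lets us allow poles of any order at infinity. The techniques are classical: Esnault and Viehweg combine degeneration with cohomological dimension in \cite[\S4]{EV}, and the induction on a general divisor is familiar from proofs of Akizuki--Nakano vanishing, cf.\ \cite[\S6]{EV}. Our observation is that they suffice for Theorem~\ref{thm:lcd}.

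\medskip
\noindent
{\bf Higher Du Bois singularities.}
Suppose now that $Z$ is a reduced local complete intersection of pure codimension $r$. The sheaf $\M=\cH^r_Z(\shO_X)$ has a Hodge filtration $F_\bullet$, recalled in \S\ref{scn:HF}, and an order filtration
$$O_k\M=\{u\in\M\mid \I^{k+1}u=0\}.$$
The \emph{singularity level} $p(Z)$ is the supremum of those $k\geq -1$ for which $F_k\M=O_k\M$. We denote by $\DB_Z^k$ the $k$-th shifted graded piece of the Du Bois complex of $Z$.

\begin{introtheorem}[{\cite[Theorem F]{MP}}]\label{thm:DB}
For every $p\ge0$, we have $p(Z)\ge p$ if and only if the canonical morphisms $\Omega_Z^k\to\DB_Z^k$ are isomorphisms for all $0\le k\le p$.
\end{introtheorem}

For hypersurfaces the two implications are due to \cite{MOPW} and \cite{JKSY}. Like these papers and \cite[\S5.2]{MP}, we compare the graded de Rham complexes of the two filtrations by duality; see \cite{CDO} for a version of this duality for arbitrary subvarieties. Since the statement concerns the Hodge filtration, some formal properties of Hodge modules are needed for this step.

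The simplification is in the harder implication, from the Du Bois condition to $p(Z)\geq p$. In \cite{MP} it depends on the inequality
$$\codim_Z(Z_{\rm sing})\ge 2p(Z)+1.$$
That inequality is obtained by expressing $p(Z)$ through Hodge ideals, proving restriction and semicontinuity theorems for it, deforming $Z$ to a hypersurface, and applying a bound for the minimal exponent. It is then combined with the depth sensitivity of generalized Eagon--Northcott complexes. We use none of these results. The weaker inequality $\codim_Z(Z_{\rm sing})\ge p(Z)+1$ is enough, and it follows from the Auslander--Buchsbaum formula (Lemma~\ref{lem:codim}).

We do not reprove the sharper inequality, and we do not treat the analytic variant of Theorem~\ref{thm:lcd} mentioned in \cite{MP}. All varieties are algebraic over $\CC$, with the Zariski topology.

\section{Logarithmic forms and local cohomological dimension}

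\subsection{Background on logarithmic de Rham complexes}
Let $Y$ be a smooth variety of pure dimension $n$, let $E$ be a reduced SNC divisor on $Y$, and put $U=Y\smallsetminus E$. Deligne's theorem (\cite[Corollaire 3.2.13]{Deligne}, see also \cite[\S4.2]{DI}) says that if $Y$ is complete, then the spectral sequence
\begin{equation}\label{eq:Deligne}
E_1^{p,q}=H^q\big(Y,\Omega_Y^p(\log E)\big)\Rightarrow \HH^{p+q}\big(Y,\Omega_Y^\bullet(\log E)\big)
\end{equation}
degenerates at $E_1$.

Both implications in Theorem~\ref{thm:lcd} use the comparison between logarithmic and arbitrary poles. We need a twisted form of it, so we include the standard argument; cf.\ \cite[\S2]{EV}. Here $Y$ need not be complete.

\begin{lemma}\label{lem:log}
Let $S$ be a commutative $\CC$-algebra and let $\theta\in\Gamma(Y,\Omega^1_Y)\otimes_\CC S$ satisfy $d\theta=0$. If $K^\bullet$ is the complex $\Omega_Y^\bullet(\log E)\otimes_\CC S$ with differential $\nabla=d+\theta\wedge$, then
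$$\HH^m(Y,K^\bullet)\simeq \HH^m(U,K^\bullet|_U)\quad\text{for all}\quad m.$$
\end{lemma}

\begin{proof}
The inclusion $j\colon U\hookrightarrow Y$ is affine, so $\derR j_*(K^\bullet|_U)=j_*(K^\bullet|_U)$. This complex is the union of its subcomplexes $K^\bullet(G)$, where $G=\sum a_iE_i$ runs over the effective divisors supported on $E$. It is therefore enough to show that $K^\bullet(G)/K^\bullet(G-E_1)$ is acyclic when $a_1\ge1$.

Near a point of $E_1$, choose coordinates $y_1,\dots,y_n$ adapted to $E$, with $E_1=(y_1=0)$. Contraction $\iota_\xi$ with $\xi=y_1\partial_{y_1}$ preserves both complexes, and Cartan's formula gives
$$\nabla\iota_\xi+\iota_\xi\nabla={\rm Lie}_\xi+\theta(\xi).$$
Now ${\rm Lie}_\xi$ kills the standard basis of $\Omega_Y^p(\log E)$ and multiplies $\prod y_i^{-a_i}$ by $-a_1$. Moreover, $y_1$ divides $\theta(\xi)$, as well as $\xi(h)$ for every regular function $h$. On the quotient complex, multiplication by $-a_1$ is thus homotopic to zero.
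\end{proof}

We will also use the fact that if $U'\to U$ is an affine morphism and $\cd(U)<c$, then $\cd(U')<c$. This applies to closed subvarieties of $U$ and to complements of effective Cartier divisors.

\subsection{A vanishing theorem}
We first treat complete varieties, allowing a twist.

\begin{proposition}\label{prop:complete}
Let $Y$ be a smooth, complete variety of pure dimension $n$, and $E$ a reduced SNC divisor whose complement $U$ satisfies $\cd(U)<c$, with $c\geq 1$. For every globally generated line bundle $L$ on $Y$, we have
$$H^q\big(Y,\Omega_Y^p(\log E)\otimes L\big)=0\quad\text{for}\quad p+q\ge n+c.$$
\end{proposition}

\begin{proof}
Suppose first that $L=\shO_Y$. The groups $H^q(U,\Omega_U^p)$ vanish if $p>n$ or $q\ge c$, hence $\HH^m(U,\Omega_U^\bullet)=0$ for $m\ge n+c$. The assertion follows from Lemma~\ref{lem:log}, with $S=\CC$ and $\theta=0$, and the degeneration of (\ref{eq:Deligne}).

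For arbitrary $L$ we use induction on $n$, the case $n=0$ being trivial. Let $H$ be the zero locus of a general section of $L$. By Bertini's theorem, $H$ is smooth (possibly empty or disconnected) and $E+H$ is a reduced SNC divisor. Restriction of forms to $H$, twisted by $L\simeq\shO_Y(H)$, gives the exact sequence
$$0\to\Omega_Y^p\big(\log(E+H)\big)\to\Omega_Y^p(\log E)\otimes L\to\Omega_H^p(\log E|_H)\otimes L|_H\to0.$$
Let $p+q\ge n+c$. Since $\cd(U\smallsetminus H)<c$, the first sheaf has no $H^q$ by the case already treated. Since $\cd(U\cap H)<c$, the third sheaf has no $H^q$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:van}]
By hypothesis there is a proper morphism $Y\to\AAA^N$. By Nagata's theorem and resolution of singularities (in the form preserving the SNC locus, see \cite[Theorem 10.45]{Kollar}), it extends to a morphism $h\colon\overline Y\to\PP^N$, where $\overline Y$ is a smooth compactification of $Y$ in which the complement of $Y\smallsetminus E$ is a reduced SNC divisor $B$.

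Properness gives $h^{-1}(\AAA^N)=Y$. The pull-back $A$ of the hyperplane at infinity is thus an effective divisor with support $\overline Y\smallsetminus Y$, and so
$$H^q\big(Y,\Omega^p_Y(\log E)\big)=\varinjlim_{m\geq 0}H^q\big(\overline Y,\Omega^p_{\overline Y}(\log B)\otimes\shO_{\overline Y}(mA)\big).$$
Each $\shO_{\overline Y}(mA)$ is globally generated, so for $p+q\geq n+c$ all terms on the right vanish by Proposition~\ref{prop:complete}.
\end{proof}

\subsection{The criterion for local cohomological dimension}
The complex used in the second half of the next proof is the one that computes the $\Dmod$-module direct image in \cite{MP}, written in coordinates. We only need its cohomology, and no strictness property.

\begin{proof}[Proof of Theorem~\ref{thm:lcd}]
Both conditions are local on $X$. We may thus assume that $X$ is affine, with functions $x_1,\dots,x_n$ whose differentials form a basis of $\Omega_X^1$. Identify $U=X\smallsetminus Z$ with $Y\smallsetminus E$. Since $H^q(U,\shO_U)\simeq\Gamma\big(X,\cH_Z^{q+1}(\shO_X)\big)$ for $q\ge1$, the two conditions become:
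\begin{enumerate}
\item[$(1')$] $H^q(U,\shO_U)=0$ for $q\ge c$.
\item[$(2')$] $H^q\big(Y,\Omega_Y^p(\log E)\big)=0$ for $p+q\ge n+c$.
\end{enumerate}

Assume $(1')$. As $U$ is quasi-affine, every quasi-coherent sheaf $\mathscr F$ on $U$ is a quotient of a free one. If $\mathscr F'$ is the kernel, then $H^q(U,\mathscr F)\simeq H^{q+1}(U,\mathscr F')$ for $q\ge c$. Descending induction on $q$ gives $\cd(U)<c$, and $(2')$ follows from Theorem~\ref{thm:van}.

Assume now $(2')$. Let $K^\bullet$ be the complex in Lemma~\ref{lem:log} for
$$S=\CC[t_1,\dots,t_n]\quad\text{and}\quad\theta=\sum_i t_i\,f^*dx_i.$$
Each $K^p$ is a direct sum of copies of $\Omega_Y^p(\log E)$, so $(2')$ and the lemma give
\begin{equation}\label{eq:K}
\HH^m(U,K^\bullet|_U)\simeq\HH^m(Y,K^\bullet)=0\quad\text{for}\quad m\ge n+c.
\end{equation}
Filter $K^\bullet|_U$ by the subcomplexes whose $p$-th term is $\Omega_U^p\otimes S_{\le k+p}$, for $k\ge-n$, where the subscript bounds the degree in $t$. The first of these is $\omega_U[-n]$. The associated graded complex has differential $\theta\wedge$, hence it is the Koszul complex of $t_1,\dots,t_n$ over $\shO_U[t_1,\dots,t_n]$. Its graded pieces with $k>-n$ are therefore acyclic, and $\omega_U[-n]\to K^\bullet|_U$ is a quasi-isomorphism. As $\omega_U\simeq\shO_U$, the vanishing (\ref{eq:K}) is $(1')$.
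\end{proof}

\begin{remark}
Suppose that $X$ is only smooth away from $Z$, and that $\cH^q_Z(\mathscr F)=0$ for all $q>c$ and all quasi-coherent $\mathscr F$, where $c\geq 1$. Then $\cd(V\smallsetminus Z)<c$ for every affine open $V\subseteq X$, and Theorem~\ref{thm:van} still gives $R^qf_*\Omega_Y^p(\log E)=0$ for $p+q\ge n+c$. Musta\c{t}\u{a} and Popa ask whether their local vanishing theorem \cite[Theorem D]{MP} extends to singular $X$; this gives such an extension for its second case.
\end{remark}

\section{The Du Bois complex of a local complete intersection}

From now on $Z$ is a reduced local complete intersection of pure codimension $r$, and $\M=\cH^r_Z(\shO_X)$. We work near a point of $Z$, and so assume that $\I=(g_1,\dots,g_r)$, where $g=(g_1,\dots,g_r)\colon X\to\AAA^r$ is flat. For $a\in\mathbf Z_{\ge0}^r$ we write $|a|=\sum a_i$ and $g^{-a-1}=\prod g_i^{-a_i-1}$. We fix a projective log resolution $f\colon Y\to X$ of $(X,Z)$, and denote by $j\colon U=X\smallsetminus Z\hookrightarrow X$ the inclusion.

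\subsection{Background on the Hodge filtration and the Du Bois complex}\label{scn:HF}
For a filtered left $\Dmod_X$-module $(\N,F)$, consider the shifted graded piece of its de Rham complex
$$G_k(\N,F)=\Gr^F_{k-n}{\rm DR}_X(\N)[-k].$$
Its term in degree $i$ is $\Omega_X^{n-k+i}\otimes\Gr_i^F\N$. Thus if $F_{-1}\N=0$, it is the complex
$$\Omega_X^{n-k}\otimes F_0\N\to\Omega_X^{n-k+1}\otimes\Gr_1^F\N\to\cdots\to\omega_X\otimes\Gr_k^F\N$$
in degrees $0,\dots,k$. For instance, the Hodge module $\QQ_X^H[n]$ has underlying module $\shO_X$, with $F_{-1}=0$ and $F_0=\shO_X$, and $G_k(\shO_X,F)=\Omega_X^{n-k}$.

We use three basic facts from Saito's theory.
\begin{enumerate}
\item[(H1)] The \v{C}ech complex
$$\check C^\bullet\colon\quad\shO_X\to\bigoplus_i\shO_X[1/g_i]\to\cdots\to\shO_X[1/(g_1\cdots g_r)],$$
in degrees $0,\ldots,r$, underlies a complex of mixed Hodge modules. The cone of the projection $\check C^\bullet\to\shO_X$ is $j_*\QQ_U^H[n]$. The only cohomology of $\check C^\bullet$ is $\M$, and $F_\bullet\M$ is the filtration induced from the last term. All terms have $F_{-1}=0$. Where $g_1,\dots,g_r$ are part of a coordinate system, $F_k$ of the last term is generated by the $g^{-a-1}$ with $|a|\le k$. See \cite[2.19, 3.11, 4.4]{Saito90}.
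\item[(H2)] $G_k$ induces an exact functor on the bounded derived category of mixed Hodge modules, and there is an isomorphism
$$G_k\big(j_*\QQ_U^H[n]\big)\simeq\derR f_*\Omega_Y^{n-k}(\log E),$$
which is the obvious one over $U$. This is the computation for an SNC divisor \cite[3.11]{Saito90}, pushed forward by means of \cite[2.3.7]{Saito88}.
\item[(H3)] A function vanishing on the support of a mixed Hodge module maps each $F_k$ into $F_{k-1}$; see \cite[Lemme 3.2.6]{Saito88}.
\end{enumerate}
We also use two facts about the Du Bois complex, valid for any reduced $Z$.
\begin{enumerate}
\item[(D1)] $\DB_Z^k$ has no cohomology in negative degrees, and $\cH^0\DB_Z^k$ is a torsion-free $\shO_Z$-module; see \cite[Proposition 4.2 and Theorem 7.12]{HJ}.
\item[(D2)] There is an exact triangle
$$\derR f_*\big(\Omega_Y^k(\log E)(-E)\big)\overset{s}\longrightarrow\Omega_X^k\overset{\rho}\longrightarrow\DB_Z^k\overset{+1}\longrightarrow.$$
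Here $\rho$ is the composition $\Omega^k_X\to\Omega_Z^k\to\DB_Z^k$, and $s$ followed by $f^*\colon\Omega_X^k\to\derR f_*\Omega_Y^k$ is induced by the inclusion $\Omega_Y^k(\log E)(-E)\subseteq\Omega_Y^k$. See \cite[Proposition 4.11]{DuBois} and \cite[Proposition 3.3]{Steenbrink}.
\end{enumerate}

\subsection{The order filtration and duality}
The constructions in this subsection follow \cite{MP}; we give the proofs. We abbreviate $F_k\M$ and $O_k\M$ to $F_k$ and $O_k$.

By flatness, $(\M,O_\bullet)$ is the pull-back via $g$ of the corresponding object for the origin in $\AAA^r$, which has a basis of Laurent monomials. Hence $O_k$ is generated by the classes of the $g^{-a-1}$ with $|a|\le k$, and those with $|a|=k$ form a basis of $\Gr_k^O\M$ over $\shO_Z$. It follows that $\I\cdot O_k=O_{k-1}$, that vector fields map $O_k$ into $O_{k+1}$, and that multiplication is a perfect pairing of free $\shO_Z$-modules
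\begin{equation}\label{eq:pairing}
\I^k/\I^{k+1}\otimes\Gr_k^O\M\to O_0.
\end{equation}

\begin{lemma}\label{lem:FO}
We have $F_k\subseteq O_k$ for all $k$, with equality away from $Z_{\rm sing}$. Moreover, $F_k=O_k$ for all $k\le p(Z)$.
\end{lemma}

\begin{proof}
By (H3) we have $\I^{k+1}F_k\subseteq F_{-1}=0$. Equality at the smooth points of $Z$ follows from (H1). Finally, if $F_k=O_k$, then $O_{k-1}=\I\cdot F_k\subseteq F_{k-1}$.
\end{proof}

In particular, the condition $p(Z)\geq p$ is local. The lemma also gives morphisms of complexes
$$\varphi_k\colon G_k(\M,F)\to G_k(\M,O),$$
to which we apply the duality functor $\DD=\derR\shHom_{\shO_X}(-,\omega_X[r])$.

Let $e\colon\M[-r]\simeq\derR\underline{\Gamma}_Z(\shO_X)\to\shO_X$ be the canonical morphism. The dualizing sheaf of $Z$ is $\omega_Z=\shExt^r_{\shO_X}(\shO_Z,\omega_X)=\omega_X\otimes O_0$, and its trace morphism $\omega_Z[-r]\to\omega_X$ is induced by $e$. Since $G_k(\M,O)$ is a complex of locally free $\shO_Z$-modules, duality for $Z\hookrightarrow X$ identifies $\DD G_k(\M,O)$ with $\shHom_{\shO_Z}\big(G_k(\M,O),\omega_Z\big)$. By (\ref{eq:pairing}), this is a complex
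$$C_k\colon\quad\I^k/\I^{k+1}\to\Omega_X^1\otimes\I^{k-1}/\I^k\to\cdots\to\Omega_X^{k-1}\otimes\I/\I^2\to\Omega_X^k|_Z$$
in degrees $-k,\dots,0$.

Up to sign, the differentials of $C_k$ are induced by the exterior derivative. Indeed, for $\alpha\in\I^i\Omega_X^{k-i}$ and $\beta\in\Omega_X^{n-k+i-1}\otimes O_{i-1}$ we have $\alpha\wedge\beta=0$, so the Leibniz rule gives $\alpha\wedge d\beta=\pm\, d\alpha\wedge\beta$. In particular, $\cH^0C_k=\Omega_Z^k$.

\begin{proposition}\label{prop:dual}
There is an isomorphism $\DD G_k(\M,F)\simeq\DB_Z^k$ in the derived category of $X$ such that
$$\psi_k:=\DD(\varphi_k)\colon C_k\to\DB_Z^k$$
induces on $\cH^0$ the canonical morphism $\Omega_Z^k\to\cH^0\DB_Z^k$.
\end{proposition}

\begin{proof}
\emph{Step 1.} By (H1) and (H2) we have an exact triangle
$$G_k(\M,F)[-r]\overset{\varepsilon}\longrightarrow\Omega_X^{n-k}\longrightarrow\derR f_*\Omega_Y^{n-k}(\log E)\overset{+1}\longrightarrow.$$
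The second arrow amounts to a map into the torsion-free sheaf $f_*\Omega_Y^{n-k}(\log E)$. It is the identity over $U$, so it is the pull-back of forms. Applying $\derR\shHom_{\shO_X}(-,\omega_X)$ and duality for $f$, we get
$$\derR f_*\big(\Omega_Y^k(\log E)(-E)\big)\overset{s'}\longrightarrow\Omega_X^k\overset{\varepsilon^\vee}\longrightarrow\DD G_k(\M,F)\overset{+1}\longrightarrow,$$
where $s'$ is induced by the inclusion into $\Omega_Y^k$, followed by the trace ${\rm tr}\colon\derR f_*\Omega_Y^k\to\Omega_X^k$. The endomorphism ${\rm tr}\circ f^*$ of $\Omega_X^k$ is the identity, since this holds over $U$. Hence $s'={\rm tr}\circ f^*\circ s=s$, and (D2) provides an isomorphism $\DD G_k(\M,F)\simeq\DB_Z^k$ taking $\varepsilon^\vee$ to $\rho$.

\smallskip
\noindent
\emph{Step 2.} Whenever $F_{-1}\N=0$, projection onto the term of degree $0$ defines a morphism of complexes
$$\pi_{\N,F}\colon G_k(\N,F)\to\Omega_X^{n-k}\otimes F_0\N\subseteq\Omega_X^{n-k}\otimes\N.$$
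It is natural in $(\N,F)$, and it is the identity for $\N=\shO_X$. Both $\varepsilon$ and $e$ come from the diagram $\M[-r]\leftarrow\check C^\bullet\to\shO_X$, so naturality gives
$$\varepsilon=({\rm id}\otimes e)\circ\pi_{\M,F}[-r]=({\rm id}\otimes e)\circ\pi_{\M,O}[-r]\circ\varphi_k[-r].$$
The morphism $({\rm id}\otimes e)\circ\pi_{\M,O}[-r]$ is the shifted projection onto $\Omega_X^{n-k}\otimes O_0=(\Omega_X^k)^\vee\otimes\omega_Z$, followed by the trace of $\omega_Z$. Its dual is therefore the restriction map $\Omega_X^k\to\Omega_X^k|_Z\to C_k$, up to a sign that we absorb into the isomorphism of Step 1. The composition of this map with $\psi_k$ is thus $\rho$. Since $\Omega^k_X\to\cH^0C_k=\Omega_Z^k$ is surjective, the assertion follows.
\end{proof}

\subsection{The criterion for higher Du Bois singularities}
If $0\le k\le p(Z)$, then $\varphi_k$ is an isomorphism by Lemma~\ref{lem:FO}, hence so is $\psi_k$. Its source lies in degrees $\le0$ and its target in degrees $\ge0$. In view of Proposition~\ref{prop:dual}, the canonical morphisms give
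\begin{equation}\label{eq:easy}
C_k\overset{\sim}\longrightarrow\Omega_Z^k\overset{\sim}\longrightarrow\DB_Z^k\quad\text{for}\quad 0\le k\le p(Z).
\end{equation}
In this range, then, $\Omega_Z^k$ is torsion-free by (D1), and $C_k$ is a locally free resolution of it over $\shO_Z$. These two properties already bound the singular locus. The link between torsion in $\Omega_Z^k$ and the size of $Z_{\rm sing}$ is classical; see \cite{Vetter}, and also \cite[\S2]{MW} for a related depth computation on hypersurfaces.

\begin{lemma}\label{lem:codim}
If $\eta$ is a singular point of $Z$, not necessarily closed, then $\dim\shO_{Z,\eta}>p(Z)$.
\end{lemma}

\begin{proof}
Let $A=\shO_{Z,\eta}$, with residue field $\kappa$, and suppose that $k:=\dim A\le p(Z)$. As $Z$ is reduced, $k\ge1$. By the Jacobian criterion, there is $h\in\I_\eta$ with nonzero class in $(\I/\I^2)\otimes\kappa$, and with $dh=0$ in $\Omega_X^1\otimes\kappa$. The class of $h^k$ in
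$$(\I^k/\I^{k+1})\otimes\kappa={\rm Sym}^k\big((\I/\I^2)\otimes\kappa\big)$$
is then nonzero, and the differential of $C_k\otimes\kappa$ sends it to $\pm k\,dh\otimes h^{k-1}=0$. By (\ref{eq:easy}) we get ${\rm Tor}_k^A(\Omega^k_{Z,\eta},\kappa)\neq0$, so $\Omega^k_{Z,\eta}$ has projective dimension exactly $k$. The Auslander--Buchsbaum formula shows that it has depth $0$. This is impossible, since it is torsion-free and the maximal ideal of $A$ contains a non-zero-divisor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DB}]
If $p(Z)\ge p$, the assertion is contained in (\ref{eq:easy}). Conversely, suppose that $\Omega_Z^k\to\DB_Z^k$ is an isomorphism for all $k\le p$. By induction on $p$ we may assume that $p(Z)\ge p-1$, which is no condition when $p=0$. We need to show that the coherent sheaf
$$Q=\omega_X\otimes(O_p/F_p)$$
is zero. By biduality, it suffices to prove that $\shExt_{\shO_X}^m(Q,\omega_X)=0$ for every $m$.

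By Lemma~\ref{lem:FO}, $Q$ is supported on $Z_{\rm sing}$, which has codimension at least $r+p$ in $X$ by Lemma~\ref{lem:codim}. This gives the vanishing for $m<r+p$.

For the other values of $m$, we use that $F_k=O_k$ for $k<p$, so that there is an exact sequence of complexes
$$0\to G_p(\M,F)\overset{\varphi_p}\longrightarrow G_p(\M,O)\to Q[-p]\to0.$$
Applying $\DD$ and taking cohomology, we obtain exact sequences
$$\cH^{i-1}C_p\to\cH^{i-1}\DB_Z^p\to\shExt_{\shO_X}^{r+p+i}(Q,\omega_X)\to\cH^iC_p\to\cH^i\DB_Z^p,$$
whose outer maps are induced by $\psi_p$. By the hypothesis and Proposition~\ref{prop:dual}, $\cH^0(\psi_p)$ is an isomorphism. Both $C_p$ and $\DB_Z^p$ have no cohomology in positive degrees, and $\cH^{-1}\DB_Z^p=0$. For every $i\ge0$ the first map is therefore surjective and the last one is injective. This gives the vanishing for $m\ge r+p$, and so $Q=0$.
\end{proof}

\end{document}
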